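\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\Mag}{\operatorname{Mag}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Continuity Results in Magnitude Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pendyala proved that magnitude is Hausdorff-continuous at the finite
subsets of a finite-dimensional positive definite normed space, and that
it is discontinuous at a triangle in \(\ell_1^3\). We sharpen both
theorems. At a \(k\)-point set in dimension \(n\), the logarithm of
magnitude satisfies a global Lipschitz estimate with constant \(nL_k\),
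and the best value of \(L_k\) is \(k^{(1+o(1))k}\). Continuity can already
fail at a convergent sequence in \(\ell_1^3\). In the Euclidean plane, and
in a typical normed plane, it holds at every compact set; in no space of
dimension at least three does it do so. We also answer completely a
question of Leinster and Meckes for convex sets in normed spaces.
Magnitude is continuous on the compact convex subsets of a positive
definite normed space if and only if the space has dimension at most two
or is Euclidean of dimension three or four.
\end{abstract}

\maketitle

\section{Introduction}

Leinster's magnitude \cite{Leinster} measures the effective number of
points of a metric space. It is nowhere continuous on the
Gromov--Hausdorff space of finite metric spaces \cite{KRY}, so its
stability is usually studied inside a fixed ambient space. Leinster and
Meckes asked whether it is Hausdorff-continuous on the compact, or compact
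convex, subsets of a positive definite normed space
\cite[Section~5, Question~(2)]{LM}. Katsumasa, Roff, and Yoshinaga
conjectured continuity on finite subsets in finite dimensions
\cite[Conjecture~1.3]{KRY}. Kali\v snik and Le\v snik proved their
conjecture for \(\ell_1^n\) \cite{KLfinite}, and Pendyala proved it in
general \cite[Theorem~5.1]{Pendyala}. Pendyala also found a triangle in
\(\ell_1^3\) at which continuity fails \cite[Theorem~5.2]{Pendyala}.

Our first results concern finite sets. Theorem~\ref{thm:lipschitz}
replaces the convergence in \cite[Theorem~5.1]{Pendyala} by a Lipschitz
estimate, in the same generality. The constant depends only on the
dimension and the number of points, and we find its optimal growth in the
latter. The estimate extends continuity to compact sets with slowly
growing covering numbers. A convergent sequence in \(\ell_1^3\) shows that
the permitted growth is sharp up to an iterated logarithm. We also
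disprove the finite-subspace part of a conjecture of Kali\v snik and
Le\v snik.

The second group concerns convex sets. Continuity was known at convex sets
with nonempty interior \cite[Theorem~4.15]{LM}.
Theorem~\ref{thm:euclidean-convex} determines all the convex sets at which
it holds in Euclidean space. Theorem~\ref{thm:classification} determines
all the normed spaces in which it holds at every convex set: they are the
spaces of dimension at most two, together with \(\ell_2^3\) and
\(\ell_2^4\).

The last group concerns arbitrary compact sets. Continuity was known on
the line \cite{MeckesPositive,KLtractable}. Theorem~\ref{thm:plane} proves
it in the Euclidean plane, where the finiteness hypothesis of
\cite[Theorem~5.1]{Pendyala} can therefore be dropped. The same holds in a
typical normed plane, and in no space of higher dimension. We do not
obtain a criterion that decides every individual plane; the planes
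\(\ell_r^2\) with \(1<r<2\) remain open.

We work with Meckes's Hilbert-space description of magnitude
\cite{MeckesCapacity}. The role of derivatives of the potential function
appears in the work of Barcel\'o and Carbery \cite{BC}. The discontinuity
of magnitude when Euclidean shells shrink to a sphere is recorded in
\cite[Section~2]{MeckesIntrinsic}, where it is attributed to Gimperlein
and Goffeng and to Willerton. Our main outside tools are theorems of Alon
and Vu on ill-conditioned matrices, of Kakutani on norm-one projections,
and of Netrusov on spectral synthesis. Each is stated where it is needed.

\section{Preliminaries}

All compact sets are nonempty. A metric space is \emph{positive definite}
if the matrix \((e^{-d(x_i,x_j)})\) is positive definite for every finite
family of distinct points. Subsets of \(L_1\) and normed planes have this
property \cite{MeckesPositive}. For finite signed measures put
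\[
 \E_t(\nu,\nu')=\iint e^{-td(x,y)}\,d\nu(x)\,d\nu'(y),
 \qquad \E_t(\nu)=\E_t(\nu,\nu).
\]
The \emph{magnitude} of a compact positive definite space \(X\) is
\begin{equation}\label{eq:mag}
 \Mag(X)=\sup_\nu\E_1(\nu)^{-1},
\end{equation}
where \(\nu\) ranges over the finitely supported signed measures of mass
one. We use the same formula for pseudometrics. If \(X\) is finite with
similarity matrix \(Z=(e^{-d(x_i,x_j)})\), its \emph{weighting} is
\(w=Z^{-1}\mathbf1\), its magnitude is \(\mathbf1^Tw\), and the supremum
is attained at \(w/\Mag(X)\). By \eqref{eq:mag}, magnitude is monotone
under inclusion and lower semicontinuous.

Unless stated otherwise, \(U=(\R^n,\|\cdot\|)\) is a positive definite
normed space, and \(|\cdot|\) is the Euclidean norm. There is a finite
measure \(\sigma\) on the dual unit sphere such that
\[
 \|x\|=\int_{S_{U^*}}|\theta(x)|\,d\sigma(\theta)
\]
\cite[Proposition~2.2]{MeckesHT}. If \(e_1,\ldots,e_n\) is an Auerbach
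basis, then \(1\leq\sum_i|\theta(e_i)|\) on \(S_{U^*}\). Hence
\(\sigma(S_{U^*})\leq n\). Write
\[
 \kappa(x)=e^{-\|x\|},\qquad \kappa_y(x)=\kappa(x-y),\qquad
 p(\xi)=\widehat\kappa(\xi)=\int\kappa(x)e^{-ix\cdot\xi}\,dx.
\]
The function \(p\) is even, nonnegative, and integrable, and it is bounded
together with each of its derivatives. We need the following uniform lower
bound.

\begin{lemma}\label{lem:fourier}
If \(\Lambda^{-1}|x|\leq\|x\|\leq\Lambda|x|\), then
\(p(\xi)\geq c(1+|\xi|)^{-2n}\), where \(c>0\) depends only on \(n\) and
\(\Lambda\).
\end{lemma}

\begin{proof}
All constants below depend only on \(n\) and \(\Lambda\). The function
\[
 \omega(s)=|s|-1+e^{-|s|}
 =\frac1\pi\int_\R(1-\cos rs)\Bigl(\frac1{r^2}-\frac1{1+r^2}\Bigr)dr
\]
is conditionally negative definite. Thus
\(\Phi(x)=\exp(-\int\omega(\theta(x))\,d\sigma)\) is the characteristic
function of a probability measure. Since \(\Phi\geq\kappa\), that measure
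gives mass at least \(1/2\) to a fixed ball. We have
\[
 \kappa(x)=e^{-\sigma(S_{U^*})}\Phi(x)
 \sum_{j\geq0}\frac1{j!}
 \Bigl(\int e^{-|\theta(x)|}\,d\sigma(\theta)\Bigr)^j,
\]
and every term is positive definite. We retain only \(j=n\).

The distance from \(\theta\) to a proper subspace has \(\sigma\)-integral
at least \(\Lambda^{-1}\). Integrating one variable at a time gives
\(\int|\det(\theta_1,\ldots,\theta_n)|\,d\sigma^n\geq\Lambda^{-n}\). Hence
\(|\det|\geq c\) on a set of \(\sigma^n\)-measure at least \(c\). On this
set, the Fourier transform of \(\prod_je^{-|\theta_j(x)|}\) at
\(\xi=\sum_jr_j\theta_j\) is
\[
 |\det|^{-1}\prod_{j=1}^n\frac2{1+r_j^2}\geq c(1+|\xi|)^{-2n}.
\]
Convolution with the probability measure above changes only the constant.
\end{proof}

Let \(\HH\) be the Hilbert space of real functions with finite norm
\[
 \|f\|_\HH^2=(2\pi)^{-n}\int|\widehat f|^2/p.
\]
Its elements are continuous, vanish at infinity, and satisfy
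\(\langle f,\kappa_y\rangle=f(y)\) and \(\|f\|_2\leq C\|f\|_\HH\). By
Lemma~\ref{lem:fourier} it contains \(C_c^\infty\). Mollifications of \(f\)
converge to \(f\) in \(\HH\) and have no larger norm.

Let \(\HH(K)\) be the closed span of \(\{\kappa_y:y\in K\}\). For compact
\(K\), the \emph{potential} \(h_K\) is the orthogonal projection onto
\(\HH(K)\) of any \(f\in\HH\) equal to one on \(K\). It is the function of
least norm equal to one on \(K\), and \eqref{eq:mag} gives
\(\Mag(K)=\|h_K\|_\HH^2\); see \cite{MeckesCapacity}. If \(P\) is a
subspace of \(U\), restriction identifies \(\HH(P)\) with the Hilbert
space attached to \(P\) itself.

We write \(b(D)\) for the Fourier multiplier with symbol \(b\). All
derivatives of \(1/p\) have polynomial growth, so \(p^{-1}(D)\) acts
continuously on tempered distributions. It sends \(\kappa_y\) to
\(\delta_y\). Consequently,
\begin{equation}\label{eq:support}
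 \operatorname{supp}p^{-1}(D)f\subseteq K\qquad(f\in\HH(K)).
\end{equation}

Let \(K_\eta\) be the closed \(\eta\)-neighborhood of \(K\). As
\(\eta\downarrow0\), the functions \(h_{K_\eta}\) are projections of
\(h_{K_1}\) onto decreasing subspaces. They converge in norm to its
projection \(h_K^+\) onto the intersection, and
\[
 \lim_{\eta\downarrow0}\Mag(K_\eta)=\|h_K^+\|_\HH^2
 =\Mag(K)+\|h_K^+-h_K\|_\HH^2.
\]
Continuity \emph{at \(K\)} refers to the Hausdorff metric \(d_H\) on all
compact subsets of \(U\). By monotonicity and lower semicontinuity,
\begin{equation}\label{eq:criterion}
 \text{magnitude is continuous at }K
 \iff \Mag(K_\eta)\to\Mag(K)\iff h_K^+=h_K.
\end{equation}
When \(K\) is convex, so is \(K_\eta\), and this is also equivalent to
continuity at \(K\) within the class of convex sets.

\section{Finite sets and convergent sequences}

Hiyoshi proved that \(\log\Mag\) is Lipschitz on finite spaces with
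nonnegative weightings \cite{Hiyoshi}. Weights in a normed space may be
negative. We shall see that they are nevertheless bounded in terms of the
number of points alone.

Let \(\chi_k\) be the largest absolute value of an entry of \(B^{-1}\),
where \(B\) ranges over the invertible \(\pm1\)-matrices of order at most
\(k\). Hadamard's inequality gives \(1\leq\chi_k\leq k^{k/2}\). Alon and
Vu proved that the corresponding maximum for \(0,1\)-matrices \(A\) of
order \(k\) is \(k^{(1/2+o(1))k}\) \cite{AlonVu}. The inverse of the sign
matrix
\(\left(\begin{smallmatrix}1&\mathbf1^T\\
\mathbf1&\mathbf1\mathbf1^T-2A\end{smallmatrix}\right)\)
contains the block \(-\frac12A^{-1}\). Therefore
\(\chi_k=k^{(1/2+o(1))k}\).

\begin{theorem}[Lipschitz stability at finite sets]\label{thm:lipschitz}
Let \(L_k\) be the least constant such that
\[
 \bigl|\log\Mag(X)-\log\Mag(F)\bigr|\leq L_k\,n\,d_H(X,F)
\]
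for every \(n\), every \(n\)-dimensional positive definite normed space
\(U\), every nonempty \(F\subset U\) with at most \(k\) points, and every
compact \(X\subset U\). Then
\[
 \frac2k\chi_k(\chi_k-1)\leq L_k\leq3k^4\chi_k^2.
\]
In particular, \(L_k=k^{(1+o(1))k}\).
\end{theorem}

\begin{proof}
A \emph{cut pseudometric} on \(\{1,\ldots,k\}\) is one of the form
\(d(i,j)=\sum_Sc_S|\mathbf1_S(i)-\mathbf1_S(j)|\) with \(c_S\geq0\). We
first show that any two cut pseudometrics satisfy
\begin{equation}\label{eq:cut}
 |\log\Mag(d)-\log\Mag(d')|\leq k^3\chi_k^2\|d-d'\|_\infty.
\end{equation}
It suffices to bound \(\Mag(d)/\Mag(d')\). Deleting points repeated under
\(d\) cannot decrease this ratio. We may thus assume that \(d\) is a
metric, so that its similarity matrix \(Z\) is positive definite.

Select each set \(S\) independently with probability \(1-e^{-c_S}\), and
form the partition generated by the selected sets. Then \(i\) and \(j\)
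share a block with probability \(Z_{ij}\). Hence, if \(\mathbf1^Tv=1\),
\[
 v^TZv=\mathbb E\sum_{\text{blocks }C}\Bigl(\sum_{i\in C}v_i\Bigr)^2
 \geq\frac1k,
\]
so \(\Mag(d)\leq k\). Giving the blocks independent random signs shows
that \(Z=\sum_b\pi_b\,bb^T\), where \(b\in\{\pm1\}^k\) and
\(\pi_b\geq0\). Apply the Cauchy--Binet formula to \(\det(Z+sxx^T)\), take
the coefficient of \(s\), and polarize. This gives
\[
 x^T\operatorname{adj}(Z)\,y
 =\sum_E\Bigl(\prod_{b\in E}\pi_b\Bigr)\det(x,E)\det(y,E),
\]
where \(E\) ranges over sets of \(k-1\) sign vectors, each in a fixed
order. The \(i\)-th coordinate of \(v=Z^{-1}\mathbf1/\Mag(d)\) is
therefore a convex combination of the ratios
\(\det(e_i,E)/\det(\mathbf1,E)\) with nonzero denominator. This is a form
of Jacobi's description of least-squares solutions; see \cite{BT}. By
Cramer's rule, \(|v_i|\leq\chi_k\). Testing \eqref{eq:mag} for \(d'\) with
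\(v\), we obtain
\[
 \Mag(d')^{-1}\leq\Mag(d)^{-1}+k^2\chi_k^2\|d-d'\|_\infty.
\]
Multiplication by \(\Mag(d)\leq k\) proves \eqref{eq:cut}.

Now put \(\eta=d_H(X,F)\). On \(S_{U^*}\times\R\), with the measure
\(\lambda=\sigma\otimes ds\), let \(b_x(\theta,s)\) be \(1\) if
\(\theta(x)>s\) and \(-1\) otherwise. Then
\(\|x-y\|=\lambda\{b_x\neq b_y\}\), so every finite family in \(U\)
carries a cut pseudometric. Choosing a point of \(X\) within \(\eta\) of
each point of \(F\), we get from \eqref{eq:cut} that
\[
 \log\Mag(X)\geq\log\Mag(F)-2k^3\chi_k^2\eta.
\]

For the reverse bound we isolate the hyperplanes passing near \(F\), as in
the proof of \cite[Theorem~5.1]{Pendyala}. Let
\[
 R=\{(\theta,s):|s-\theta(y)|\leq\eta\text{ for some }y\in F\},
\]
and put \(d'(x,y)=\lambda(\{b_x\neq b_y\}\setminus R)\). Then
\(\lambda(R)\leq2kn\eta\), and each point of \(X\) has \(d'\)-distance
zero from a point of \(F\). Moreover,
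\begin{equation}\label{eq:factor}
 e^{-\|x-y\|}=e^{-\lambda(R)/2}e^{-d'(x,y)}
 \exp\Bigl(\frac12\int_Rb_xb_y\,d\lambda\Bigr).
\end{equation}
Expand the last exponential. By the Schur product theorem every resulting
term is positive semidefinite. Retaining the first gives
\(\Mag(X)\leq e^{\lambda(R)/2}\Mag(F,d')\). Since \(d'\) differs from the
norm distance by at most \(\lambda(R)\), \eqref{eq:cut} yields
\[
 \log\Mag(X)-\log\Mag(F)
 \leq\bigl(\tfrac12+k^3\chi_k^2\bigr)\lambda(R)
 \leq3k^4\chi_k^2\,n\eta.
\]

It remains to bound \(L_k\) from below, and we may assume \(\chi_k>1\).
Take a matrix \(B\) of order \(m\leq k\) attaining \(\chi_k\). After
permuting rows and changing the signs of columns, its columns are
\((1,a_j)\) with distinct \(a_j\in\{\pm1\}^{m-1}\), and \(u=B^{-1}e_1\) has
a coordinate with \(|u_i|=\chi_k\). Let
\(F_t=\{(ta_j,0):1\leq j\leq m\}\subset\ell_1^m\). Its similarity matrix
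satisfies
\[
 e^{t(m-1)}v^TZv
 =\sum_{l\geq0}\frac{t^l}{l!}\Bigl|\sum_jv_ja_j^{\otimes l}\Bigr|^2.
\]
At \(v=u\) the right side is \(1+O(t^2)\). The minimizer \(v(t)\) of mass
one therefore satisfies \(|\sum_jv_j(t)a_j|^2=O(t)\), that is,
\(Bv(t)\to e_1\). Thus \(\Mag(F_t)\to1\), and the weighting \(w\) of
\(F_t\) tends to \(u\).

Move the \(i\)-th point a distance \(s\) along the last coordinate. This
multiplies \(Z_{ij}\) and \(Z_{ji}\) by \(e^{-s}\) for \(j\neq i\). The
right derivative of magnitude at \(s=0\) is
\[
 -w^T\dot Zw=2w_i\sum_{j\neq i}Z_{ij}w_j=2w_i(1-w_i).
\]
Letting \(t\downarrow0\) gives
\(mL_k\geq2|u_i(1-u_i)|\geq2\chi_k(\chi_k-1)\).
\end{proof}

The constant does not depend on the separation of \(F\), so the estimate
applies to nets in infinite sets. Let \(N(K,\eta)\) be the least number of
closed \(\eta\)-balls centered in \(K\) that cover \(K\).

\begin{corollary}[Continuity at sparse sets]\label{cor:sparse}
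Magnitude is continuous at every compact \(K\subset U\) such that
\[
 \liminf_{\eta\downarrow0}
 \frac{N(K,\eta)\log N(K,\eta)}{\log(1/\eta)}<1.
\]
\end{corollary}

\begin{proof}
There is \(\beta<1\) such that \(N=N(K,\eta)\) satisfies
\(N^N\leq\eta^{-\beta}\) along a sequence \(\eta\downarrow0\). The set of
centers is within \(\eta\) of \(K\) and within \(2\eta\) of \(K_\eta\).
Hence
\[
 \log\Mag(K_\eta)-\log\Mag(K)\leq3nL_N\eta
 \leq9nN^4\eta^{1-\beta}\longrightarrow0.\qedhere
\]
\end{proof}

The corollary allows covering numbers of order
\(\log(1/\eta)/\log\log(1/\eta)\), with any constant less than one. It
cannot be extended to order \(\log(1/\eta)\).

\begin{theorem}[Discontinuity at a convergent sequence]\label{thm:sequence}
There is a compact set \(X\subset\ell_1^3\) whose only accumulation point
is \(0\), with \(N(X,\eta)=O(\log(1/\eta))\), and there are points
\(y_N\to0\), such that
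\[
 \inf_N\Mag(X\cup\{y_N\})>\Mag(X).
\]
\end{theorem}

\begin{proof}
As in \cite[Theorem~5.2]{Pendyala}, we detect the gap at a small scale. For
\(j\geq0\) put \(r_j=3^{-j}\) and
\begin{align*}
 A_j&=(r_j,0,r_j),& B_j&=(0,r_j,r_j),\\
 C_j&=(r_{j+1},r_{j+1},r_j),& D_j&=(0,0,r_j).
\end{align*}
Let \(K=\{0\}\cup\{A_j,B_j,C_j:j\geq0\}\). For a signed measure \(\nu\) of
mass one on \([0,1]^3\), set \(g_i(s)=\nu\{x_i>s\}-\frac12\). Fubini's
theorem gives
\begin{equation}\label{eq:cube}
 I(\nu):=\iint\|x-y\|\,d\nu(x)\,d\nu(y)
 =\frac32-2\sum_{i=1}^3\int_0^1g_i^2.
\end{equation}

Let \(a(s)=s^{\log2/\log3}\). The exponent exceeds \(1/2\), so
\(a'\in L_2[0,1]\). Since \(a(r_j)=2^{-j}\), the function
\(a(x_1)+a(x_2)-a(x_3)\) vanishes on \(K\). If \(\nu\) is supported on
\(K\), integration gives
\[
 \int_0^1a'\,(g_1+g_2-g_3)=-\frac12.
\]
By \eqref{eq:cube} and the Cauchy--Schwarz inequality, the supremum
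\(M(K)\) of \(I(\nu)\) over these measures is at most
\(\frac32-\frac16\|a'\|_2^{-2}\). The first-variation formula
\cite[Theorem~3.1]{Pendyala} now gives
\begin{equation}\label{eq:inner}
 \Mag(tK)=1+tM(K)+o(t),\qquad M(K)<\tfrac32.
\end{equation}

Next define
\begin{align*}
 \nu_0&=\tfrac12(\delta_0+\delta_{A_0}+\delta_{B_0}-\delta_{D_0}),\\
 \rho_j&=\delta_{C_j}-\delta_{A_{j+1}}-\delta_{B_{j+1}}
          -\delta_{D_j}+2\delta_{D_{j+1}}.
\end{align*}
Each coordinate marginal of \(\nu_0\) is \(\frac12(\delta_0+\delta_1)\),
so \(I(\nu_0)=3/2\). Each coordinate marginal of \(\rho_j\) is zero. In
\[
 \nu_N=\nu_0-\frac12\sum_{j<N}2^j\rho_j
\]
the masses at \(D_0,\ldots,D_{N-1}\) cancel. Thus \(\nu_N\) has mass one
and is supported on \(K\cup\{D_N\}\).

The measure \(\rho_j\) is supported in \([0,r_j]^3\), has total variation
six, and annihilates every sum of functions of one coordinate. For
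\(t\leq1\), Taylor's formula therefore gives
\(\E_t(\rho_j)\leq Ct^2r_j^2\). The measure \(\nu_0\) is supported on
vertices of the cube, and the distance from a vertex is affine on the
cube. Taylor's formula likewise gives
\(|\E_t(\nu_0,\rho_j)|\leq Ct^2r_j^2\). Since \(\E_t^{1/2}\) is a norm and
\(\sum_j2^jr_j<\infty\),
\[
 \E_t(\nu_N)=\E_t(\nu_0)+O(t^2)=1-\tfrac32t+O(t^2)
\]
uniformly in \(N\). Hence
\(\Mag(t(K\cup\{D_N\}))\geq1+\frac32t-Ct^2\) for all \(N\) and all small
\(t\). In view of \eqref{eq:inner}, we may take \(X=tK\) and \(y_N=tD_N\)
for one sufficiently small \(t\).
\end{proof}

A positive definite space is \emph{tractable} if its closed balls are
compact and have finite magnitude. Kali\v snik and Le\v snik conjectured
continuity on both the finite and the compact subspaces of a tractable
subset of \(L_1\) \cite[Conjecture~5.1]{KLtractable}. The compact part was
disproved in \cite{Pendyala}. The finite part also fails, so tractability
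cannot replace finite dimension.

\begin{theorem}[Discontinuity on finite subsets of a tractable space]
There are a compact tractable \(T\subset L_1[0,1]\) and finite sets
\(F_j\subset T\) converging to a point such that \(\Mag(F_j)\to3/2\).
\end{theorem}

\begin{proof}
Let \(T\) consist of \(0\) and the indicators of the dyadic intervals. It
is compact. For \(f,g\in T\) we have
\(\|f-g\|_1=\frac12-\frac12\int(2f-1)(2g-1)\). The argument following
\eqref{eq:factor} gives \(\Mag(T)\leq e^{1/2}\), so \(T\) is tractable.
Let \(F_j\) consist of \(0\) and the \(2^j\) indicators of norm
\(2^{-j}\). This is a star. Its weighting is \(\frac12(1+\tau)\) at each
leaf and \(1-2^{j-1}(1-\tau)\) at the center, where
\(\tau=\tanh2^{-j-1}\). Thus \(\Mag(F_j)=1+2^j\tau\to3/2\), while
\(F_j\to\{0\}\).
\end{proof}

\section{Convex sets}

Leinster and Meckes proved continuity on the \(n\)-dimensional compact
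convex subsets of \(U\) \cite[Theorem~4.15]{LM}. By \eqref{eq:criterion},
their question for convex sets therefore concerns those of lower
dimension. We begin with Euclidean space, where
\(p(\xi)=c_n(1+|\xi|^2)^{-(n+1)/2}\).

\begin{theorem}[Euclidean convex sets]\label{thm:euclidean-convex}
Magnitude is continuous at a compact convex set \(K\subset\ell_2^n\) if
and only if \(\dim K\leq3\) or \(\dim K=n\).
\end{theorem}

\begin{proof}
Let \(m=\dim K\). The cases \(m=0\) and \(m=n\) are covered by
Theorem~\ref{thm:lipschitz} and \cite[Theorem~4.15]{LM}. Otherwise assume
\(K\subset\R^m\times\{0\}\), and write frequencies as
\((\xi,\zeta)\in\R^m\times\R^{n-m}\).

Suppose that \(m\leq3\). By \eqref{eq:support}, the distribution
\(w=p^{-1}(D)h_K^+\) is supported in \(K\). Hence
\(\widehat w(\xi,\zeta)\) is a polynomial in \(\zeta\) with coefficients
continuous in \(\xi\) \cite[Theorem~2.3.5]{Hormander}. Since
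\(\int|\widehat w|^2p<\infty\), its degree \(l\) satisfies
\[
 2l-(n+1)<-(n-m)
\]
for almost every \(\xi\). Thus \(l\leq1\). Every \(K_\eta\) is invariant
under reflection in \(\R^m\), so \(\widehat w\) is even in \(\zeta\). It
follows that \(w=w_0\otimes\delta_0\) for a distribution \(w_0\) on
\(\R^m\) supported in \(K\).

Mollifying \(w_0\) within \(\R^m\) produces measures on
\(K_\eta\cap\R^m\). Their convolutions with \(\kappa\) tend to \(h_K^+\) in
\(\HH\), by dominated convergence on the Fourier side. Hence
\(h_K^+\in\HH(K_\eta\cap\R^m)\) for \(0<\eta<1\), and
\[
 \|h_K^+\|_\HH^2=\langle h_K^+,h_{K_1}\rangle
 =\langle h_K^+,h_{K_\eta\cap\R^m}\rangle.
\]
Thus \(\|h_K^+\|_\HH^2\leq\Mag(K_\eta\cap\R^m)\). The right side tends to
\(\Mag(K)\), because \(K\) has interior in \(\R^m\). This proves
continuity.

Suppose that \(m\geq4\). Passing to a subspace, we may assume \(n=m+1\).
Then \(\int\zeta^4p(\xi,\zeta)\,d\zeta\) is finite and bounded in \(\xi\).
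By scaling, there is \(c>0\) such that
\begin{equation}\label{eq:moment}
 \int\zeta^2p(\xi,\zeta)\,d\zeta
 =c(1+|\xi|^2)\int p(\xi,\zeta)\,d\zeta.
\end{equation}
Choose \(\varphi\in C_c^\infty(\R^m)\) supported in \(K\) with integral
one. The formula
\[
 \widehat T(\xi,\zeta)
 =\bigl(c(1+|\xi|^2)-\zeta^2\bigr)\widehat\varphi(\xi)
\]
defines a distribution \(T\) supported in \(K\), and \(u=\kappa*T\)
belongs to \(\HH\). By \eqref{eq:moment}, \(u\) vanishes on \(\R^m\), so
\(\langle u,h_K\rangle=0\). On the other hand, every sufficiently fine
mollification \(f\) of \(h_{K_\eta}\) equals one near \(K\), and so
\(\langle u,f\rangle=T(1)=c\). Passing to the limit twice gives
\(\langle u,h_K^+\rangle=c\). Therefore \(h_K^+\neq h_K\).
\end{proof}

For other norms, the first transverse derivative already obstructs
continuity. Choose linear coordinates \((x,z)\in\R^{n-1}\times\R\) on
\(U\), and let \(P=\{z=0\}\). Let \(\gamma(x)\) be the average of the two
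one-sided derivatives of the convex function \(z\mapsto\|(x,z)\|\) at
zero. The function \(\gamma\) is bounded and odd. Put
\[
 g(x)=-\gamma(x)\kappa(x,0),\qquad
 \Gamma_\eps(x)=
 \frac{2\kappa(x,0)-\kappa(x,\eps)-\kappa(x,-\eps)}{\eps^2}.
\]
Call the coordinates \emph{admissible} if
\(\sup_{0<\eps\leq1}\|\Gamma_\eps\|_{L_1(P)}<\infty\).

\begin{lemma}\label{lem:trace}
\textup{(i)} In admissible coordinates, the quotients
\[
 \partial_\eps f(x)=\frac{f(x,\eps/2)-f(x,-\eps/2)}\eps
\]
converge strongly to a bounded operator \(\partial_\perp:\HH\to L_2(P)\),
and \(\partial_\perp\kappa_y=g(\cdot-y)\) for \(y\in P\). If magnitude is
continuous at \(K\), then \(\partial_\perp h_K=0\) almost everywhere on
\(K\cap P\).

\textup{(ii)} If \(n=3\), then for almost every plane \(P\), Euclidean
orthonormal coordinates adapted to \(P\) are admissible.
\end{lemma}

\begin{proof}
For \(\varphi\in C_c(P)\), the functional
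\(f\mapsto\int\varphi\,\partial_\eps f\) on \(\HH\) has squared norm
\[
 \iint\varphi(x)\varphi(y)\Gamma_\eps(x-y)\,dx\,dy
 \leq C\|\varphi\|_2^2.
\]
Thus the operators \(\partial_\eps\) are uniformly bounded. For every
\(y\in U\), the functions \(\partial_\eps\kappa_y\) converge pointwise,
because the norm is convex, and they are dominated by an exponentially
decaying function. The \(\kappa_y\) span a dense subspace, so strong
convergence follows. Clearly \(\partial_\perp h_{K_\eta}=0\) on
\(K\cap P\). The last assertion of (i) now follows from
\eqref{eq:criterion}.

For (ii), integrate \(p\) over \(\R^3\) in polar coordinates. This shows
that \(\int_\R r^2p(r\nu)\,dr<\infty\) for almost every unit vector
\(\nu\). For \(P=\nu^\perp\), Fourier inversion gives
\[
 \int_P\Gamma_\eps
 =\frac1{2\pi}\int_\R\frac{2-2\cos\eps r}{\eps^2}\,p(r\nu)\,dr\leq C.
\]
Convexity gives \(\|(x,\pm\eps)\|\geq\|(x,0)\|\pm\eps\gamma(x)\), and so
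\[
 \Gamma_\eps(x)\geq
 \frac{2-2\cosh(\eps\gamma(x))}{\eps^2}\,\kappa(x,0)\geq-C\kappa(x,0).
\]
Together these estimates bound \(\|\Gamma_\eps\|_1\).
\end{proof}

\begin{theorem}[Classification for convex sets]\label{thm:classification}
Let \(U\) be a positive definite normed space, of finite or infinite
dimension. Magnitude is Hausdorff-continuous on the compact convex subsets
of \(U\) if and only if \(\dim U\leq2\) or \(U\) is isometric to
\(\ell_2^3\) or \(\ell_2^4\).
\end{theorem}

\begin{proof}
Theorem~\ref{thm:euclidean-convex} covers \(\ell_2^n\) for \(n\leq4\). In a
normed plane, only a segment \(K\) of length \(\ell\geq0\) needs
consideration. Meckes proved that convex sets in such a plane satisfy
\(\Mag\leq1+\mu_1/4+\mu_2/16\) \cite[Theorem~1.2]{MeckesHT}. Here the
Holmes--Thompson intrinsic volumes \(\mu_i\) are Hausdorff-continuous,
with \(\mu_1(K)=2\ell\) and \(\mu_2(K)=0\). Hence
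\(\lim\Mag(K_\eta)\leq1+\ell/2=\Mag(K)\).

For the converse, we prove that a three-dimensional space is Euclidean if
magnitude is continuous at each of its parallelograms. This suffices. If
\(\dim U\geq3\), the parallelogram law then holds in \(U\), and
Theorem~\ref{thm:euclidean-convex} excludes a five-dimensional subspace.

\smallskip\noindent\emph{The transverse derivative as a multiplier.}
Let \(\dim U=3\), and fix a plane \(P\) as in Lemma~\ref{lem:trace}(ii).
We regard the elements of \(\HH(P)\) as functions on \(P=\R^2\). Let \(q\)
be the Fourier transform of \(\kappa|_P\), and define \(m\) by
\(\widehat g=imq\). Then \(m\) is real, odd, and smooth. By
Lemma~\ref{lem:fourier}, all derivatives of \(m\) and \(1/q\) have
polynomial growth. The identity \(\partial_\perp=i\,m(D)\) holds on the
functions \(\kappa_y\) with \(y\in P\), and hence on \(\HH(P)\).
Boundedness of \(\partial_\perp\) gives \(m^2q\leq C\), so
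\begin{equation}\label{eq:growth}
 |m(\xi)|\leq C(1+|\xi|)^2.
\end{equation}
We shall show that \(m\) is linear. Choose any orthonormal coordinates on
\(P\), and put \(m_0(r)=m(r,0)\) and \(q_0(r)=q(r,0)\).

\smallskip\noindent\emph{Large squares.}
For \(R\geq1\), let \(h_R\) be the potential of \(Q_R=[0,R]^2\). By
\eqref{eq:support} and Lemma~\ref{lem:trace}(i),
\begin{equation}\label{eq:square}
 q^{-1}(D)h_R=0\ \text{ outside }Q_R,\qquad
 m(D)h_R=0\ \text{ inside }Q_R.
\end{equation}
Fix a smooth function \(\psi\) equal to zero on \((-\infty,-1]\) and to
one on \([0,\infty)\). Put
\[
 \Psi_R(x)=\prod_{j=1}^2\psi(x_j)\psi(R-x_j),\qquad v_R=h_R-\Psi_R.
\]
Every derivative of \(\Psi_R\) of positive order has \(L_2\)-norm
\(O(\sqrt R)\), as does the restriction of \(\Psi_R\) to
\(P\setminus Q_R\). Since
\(|1/q(\xi)-1/q(0)|\leq C(|\xi|+|\xi|^4)\), it follows that
\(q^{-1}(D)\Psi_R\) has norm \(O(\sqrt R)\) in \(L_2(P\setminus Q_R)\).
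The function \(v_R\) vanishes on \(Q_R\), so it is orthogonal to \(h_R\).
Therefore
\[
 \|v_R\|_\HH^2=-\langle v_R,\Psi_R\rangle
 =-\int_{P\setminus Q_R}v_R\;q^{-1}(D)\Psi_R
 \leq C\sqrt R\,\|v_R\|_\HH.
\]
We conclude that
\begin{equation}\label{eq:bounds}
 \|v_R\|_2+\|v_R\|_\HH=O(\sqrt R),\qquad \|h_R\|_2=O(R).
\end{equation}

\smallskip\noindent\emph{Passage to a half-plane.}
Fix \(\beta\in C_c^\infty(0,1)\) with integral one. For a Schwartz
function \(\varphi\) on \(\R\), write
\(\varphi_R(x)=\varphi(x_1)R^{-1}\beta(x_2/R)\). By \eqref{eq:bounds}, the
averages
\[
 x_1\longmapsto R^{-1}\int v_R(x_1,x_2)\beta(x_2/R)\,dx_2
\]
are bounded in \(L_2(\R)\). Along a sequence \(R\to\infty\) they converge
weakly to a function \(v\) vanishing on \((0,\infty)\). With \(f=\psi+v\),
we have \(\int h_R\varphi_R\to\int f\varphi\) for every \(\varphi\).
Moreover,
\[
 \Bigl|\int v_R\varphi_R\Bigr|^2
 \leq CR\iint|\widehat\varphi(r)\widehat\beta(Rs)|^2q(r,s)\,dr\,ds.
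\]
The right side tends to a constant multiple of
\(\int|\widehat\varphi|^2q_0\). By duality,
\begin{equation}\label{eq:v}
 \int|\widehat v|^2/q_0<\infty.
\end{equation}

Let \(b\) be \(1/q\) or \(m\), and put \(b_0(r)=b(r,0)\). The difference
\(b(r,s)-b_0(r)\) is bounded by \(|s|\) times a polynomial. Plancherel's
theorem gives
\[
 \|b(D)\varphi_R-(b_0(D)\varphi)_R\|_2=O(R^{-3/2}).
\]
Since \(\|h_R\|_2=O(R)\), we obtain
\(\int h_R\,b(D)\varphi_R\to\int f\,b_0(D)\varphi\). Thus
\eqref{eq:square} passes to the limit. The distribution
\(q_0^{-1}(D)f\) is supported in \([0,\infty)\), whereas \(m_0(D)f\) and
\(f'\) are supported in \((-\infty,0]\).

\smallskip\noindent\emph{A Wiener--Hopf argument.}
Let \(\mathcal A\) consist of the functions in
\(\bigcup_N(1+|r|)^NL_2(\R)\) that are Fourier transforms of distributions
supported in \((-\infty,0]\). A product of two members of \(\mathcal A\)
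is again the transform of a distribution with such support. Indeed,
division by a power of \(1-ir\) reduces this to the convolution of two
\(L_2\)-functions on \((-\infty,0]\). If the product is real-valued, the
support is symmetric about zero. It is then contained in \(\{0\}\), and
the product is a polynomial.

Put \(A=\widehat{f'}=\widehat{\psi'}+ir\widehat v\). This function is
nonzero, because \(f\) is one on the positive half-line and square
integrable on the negative half-line. The support conditions say that
\(A\), \(m_0A\), and \(\overline A/q_0\) belong to \(\mathcal A\). Hence
\[
 |A|^2/q_0\qquad\text{and}\qquad m_0|A|^2/q_0
\]
are polynomials. By \eqref{eq:v}, the first is integrable against
\((1+r^2)^{-1}\), so it is a nonzero constant. Thus \(m_0\) is a
polynomial. It is odd and satisfies \eqref{eq:growth}, so it is linear.
The first coordinate direction was arbitrary, and \(m\) is differentiable
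at zero. Consequently \(m(\xi)=a\cdot\xi\), where \(a=\nabla m(0)\).

\smallskip\noindent\emph{Norm-one projections.}
Write \(N(x)=\|(x,0)\|\). We have proved that \(g=a\cdot\nabla e^{-N}\),
or equivalently \(\gamma=a\cdot\nabla N\), almost everywhere. At a point
where \(N\) is differentiable, the subgradients of the norm of \(U\) at
\((x,0)\) are the vectors \((\nabla N(x),c)\) with \(c\) between the two
one-sided \(z\)-derivatives. For almost every \(x\), the subgradient
\((\nabla N(x),\gamma(x))\) annihilates \((-a,1)\). Hence
\[
 \|(x,0)+s(-a,1)\|\geq\|(x,0)\|\qquad(s\in\R),
\]
and by continuity this holds for every \(x\). The projection onto \(P\)
along \((-a,1)\) has norm one.

This applies to almost every plane, and by compactness every plane is the
range of a norm-one projection. Kakutani's theorem \cite{Kakutani} states
that a three-dimensional normed space with this property is Euclidean.
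\end{proof}

\section{Compact sets and dimension}

We now remove convexity. Call \(U\) \emph{regular} if \(p(\xi)\) is
bounded above and below by positive multiples of \((1+|\xi|)^{-n-1}\).
Euclidean spaces are regular. In a regular space, \(\HH\) is the Sobolev
space \(H^s(\R^n)\) with an equivalent norm, where \(s=(n+1)/2\).

For \(0<2\alpha<n\), let \(C_\alpha\) be the Bessel capacity associated
with \(H^\alpha(\R^n)\). It is countably subadditive. We use three results
from \cite{AH}.
\begin{enumerate}
\item[(a)] A set of finite \((n-2\alpha)\)-dimensional Hausdorff measure
is \(C_\alpha\)-null \cite[Theorem~5.1.9]{AH}.
\item[(b)] If \(f\in H^\alpha\) and \(1\leq q<2n/(n-2\alpha)\), then every
point outside a \(C_\alpha\)-null set is a Lebesgue point of \(f\) in the
\(L_q\) sense \cite[Theorem~6.2.1]{AH}.
\item[(c)] Suppose that \(u\in H^s\) vanishes on a closed set \(K\), and
that for each integer \(1\leq j<s\) the Lebesgue value of \(\nabla^ju\)
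vanishes on \(K\) outside a \(C_{s-j}\)-null set. Then \(u\) is an
\(H^s\)-limit of functions in \(C_c^\infty(\R^n\setminus K)\). This is
Netrusov's spectral synthesis theorem \cite[Theorem~10.1.1]{AH}.
\end{enumerate}

Call \(x\in K\) \emph{flat} if some nonzero homogeneous polynomial \(Q\)
of degree \(i\geq1\) satisfies \(Q(y-x)=o(|y-x|^i)\) as \(y\to x\) in
\(K\). Isolated points are flat. \emph{Length} means one-dimensional
Hausdorff measure.

\begin{theorem}[Continuity in the Euclidean plane]\label{thm:plane}
In a regular normed plane, and in particular in \(\ell_2^2\), magnitude is
continuous at every compact set. More generally, in a regular space of any
dimension it is continuous at every compact set whose flat points have
\(\sigma\)-finite length.
\end{theorem}

\begin{proof}
We prove the general assertion first. The function \(u=h_{K_1}-h_K\)
vanishes on \(K\). Fix an integer \(1\leq j<s\). Then
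\(\nabla^ju\in H^{s-j}\) and \(n-2(s-j)=2j-1\). Choose
\[
 \frac nj<q<\frac{2n}{2j-1}.
\]
Let \(x\in K\) be an \(L_q\)-Lebesgue point of \(\nabla^ju\) with nonzero
value. We claim that \(x\) is flat.

We derive a pointwise Taylor expansion in the manner of Calder\'on and
Zygmund \cite{CZ}. Let \(Q_j\neq0\) be the homogeneous polynomial of
degree \(j\) with \(\nabla^jQ_j=\nabla^ju(x)\). Since \(jq>n\), the
Sobolev--Poincar\'e inequality supplies polynomials \(P_r\) of degree less
than \(j\) such that
\[
 \sup_{|y|\leq r}|u(x+y)-Q_j(y)-P_r(y)|=o(r^j).
\]
For \(r/2\leq r'\leq r\), the coefficients of degree \(i\) in
\(P_r-P_{r'}\) are \(o(r^{j-i})\). Summation over dyadic scales shows that
\(P_r\) converges to a polynomial \(P_0\), with the same bounds for
\(P_r-P_0\). Thus
\[
 u(x+y)=P_0(y)+Q_j(y)+o(|y|^j).
\]
Since \(u\) vanishes on \(K\), we have \(P_0(0)=0\), and the lowest nonzero
homogeneous part of \(P_0+Q_j\) witnesses that \(x\) is flat.

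The flat points have \(\sigma\)-finite \((2j-1)\)-dimensional measure, so
they form a \(C_{s-j}\)-null set by (a). Together with (b), this verifies
the hypothesis of (c). Choose \(u_l\in C_c^\infty(\R^n\setminus K)\)
converging to \(u\). Each \(h_{K_1}-u_l\) equals one near \(K\), and
therefore
\[
 \|h_K^+\|_\HH\leq\|h_{K_1}-u_l\|_\HH\longrightarrow\|h_K\|_\HH.
\]
Continuity follows from \eqref{eq:criterion}.

Now let \(n=2\), and let \(x\) be a flat point of any compact \(K\). Its
polynomial \(Q\) is nonzero at some unit vector \(e\) of rational slope.
Hence there is an integer \(l\geq1\) such that
\[
 |(y-x)\cdot e^\perp|\geq|y-x|/l
 \qquad(y\in K,\ |y-x|<1/l).
\]
The flat points with a given pair \((e,l)\) that lie in a disc of diameter
less than \(1/l\) project bi-Lipschitzly into a segment. They therefore
have finite length. Countably many such sets cover all the flat points.
\end{proof}

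\begin{theorem}[Discontinuity above dimension two]\label{thm:higher}
Magnitude is discontinuous on the compact subsets of every positive
definite normed space of dimension at least three. It is also
discontinuous on the compact subsets of every normed plane that is not
strictly convex, and of \(\ell_r^2\) for \(r>2\).
\end{theorem}

\begin{proof}
Suppose first that \(U\) has admissible coordinates in which
\(\gamma=0\), with \(n\geq2\). Then \(\partial_\perp\) vanishes on
\(\HH(P)\). Let \(E\) be the closed unit ball of \(P\). Choose
\(y=(0,z_0)\) with \(z_0>0\) so large that \(\|y\|>2\) and
\(h_E(y)\neq1\). Then
\[
 h_{E\cup\{y\}}=f+c\kappa_y,\qquad f\in\HH(E),
\]
and \(c\neq0\), since otherwise this function would be \(h_E\). For
\(x\in E\), the convex function \(z\mapsto\|(x,z-z_0)\|\) is larger at
zero than at \(z_0\). Both of its one-sided derivatives at zero are
therefore negative, and \(\partial_\perp\kappa_y>0\) on \(E\). By
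Lemma~\ref{lem:trace}(i), magnitude is discontinuous at \(E\cup\{y\}\).

Lemma~\ref{lem:trace}(ii) and reflection symmetry provide such coordinates
in \(\ell_2^3\). Every other three-dimensional space is covered by
Theorem~\ref{thm:classification}, and higher dimensions follow by passing
to a subspace.

Each of the listed planes has coordinates in which
\(\|(1,z)\|=1+O(|z|^\beta)\) as \(z\to0\), for some \(\beta>2\). By
homogeneity, \(\gamma=0\) and
\[
 |\Gamma_\eps(x)|\leq C\eps^{-2}\min\{\eps,\eps^\beta|x|^{1-\beta}\}.
\]
The integral of the right side is finite and independent of \(\eps\), so
the coordinates are admissible.
\end{proof}

Thus both behaviors occur in dimension two. The last result shows that
continuity is the typical one.

\begin{theorem}[Continuity in a typical plane]
Give the set of norms on \(\R^2\) the topology of locally uniform
convergence. The norms for which magnitude is continuous at every compact
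set form a dense \(G_\delta\) set with dense complement.
\end{theorem}

\begin{proof}
Polygonal norms are dense, so Theorem~\ref{thm:higher} shows that the
complement is dense. Next, represent a given norm by a generating measure
on the Euclidean circle. Mollifying that measure and adding a small
multiple of arclength produces a nearby norm with a smooth positive
generating density. For this norm, \((2\pi)^{-2}p\) is the time-one
density of a symmetric \(1\)-stable process whose jump density is
comparable to \(|\xi|^{-3}\). Such a density is comparable to
\((1+|\xi|)^{-3}\) \cite[Theorem~1.1]{CK}. Hence regular norms are dense,
and Theorem~\ref{thm:plane} applies to them.

Finally, mollification shows that \(\|h_K^+\|_\HH^2\) is the infimum of
\(\|f\|_\HH^2\) over the smooth functions \(f\) that equal one near \(K\)
and lie in \(L_2\) together with all their derivatives. For each such
\(f\), Lemma~\ref{lem:fourier} and dominated convergence show that
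\(\|f\|_\HH\) depends continuously on the norm. Thus
\(\|h_K^+\|_\HH^2\) is upper semicontinuous jointly in the norm and in
\(K\). By \eqref{eq:mag}, \(\Mag(K)\) is jointly lower semicontinuous.

The compact subsets of the closed Euclidean disc of radius \(j\) about the
origin form a compact space. Consequently, the set of norms for which
\[
 \|h_K^+\|_\HH^2-\Mag(K)<1/j
\]
for all these \(K\) is open. By \eqref{eq:criterion}, the intersection of
these open sets over \(j\geq1\) is the set in the theorem.
\end{proof}

\end{document}
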